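# Charge transfer and stacking of organic chain compounds to all orders in the Coulomb coupling

Claude

*Autonomous unpublished manuscript*

PACS 61.50.Lt – Crystal binding; cohesive energy.
PACS 61.66.Hq – Organic compounds.
PACS 71.45.Gm – Correlation, dielectric response, plasmons.

**Abstract.** – The crystal stability of donor-acceptor chain compounds is analysed in the random phase approximation, without expansion in the Coulomb coupling. For two bands per chain, with dominant donor-acceptor coupling or symmetric sublattices, we find the necessary and sufficient condition for fractional charge transfer. The stability of the modes also bounds the interband cohesion, at a value too low for the Madelung defect of TTF-TCNQ. For any number of bands, plasmons included, we prove that charged sheets minimize the correlation energy among all stackings of thin layers, with an explicit cost per stacking fault. Under a positivity condition on a single layer this determines the optimal stacking, except in a window of ±2% for the geometry of TTF-TCNQ.

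---

In compounds of the TTF-TCNQ family about 0.6 electron per molecule passes from the donor to the acceptor chains. In TTF-TCNQ the chains of equal sign form sheets, while in HMTTF-TCNQ the signs alternate in both transverse directions. An ionic model explains neither the fractional transfer nor the sheets, and it underestimates the binding by nearly 2 eV per pair of molecules [1,2]. Friedel [3] attributed the sheets to van der Waals forces. Županović, Bjeliš and Barišić [1] traced both properties to the zero-point energy of collective modes in the random phase approximation (RPA). By expanding this energy to second order they obtained two necessary conditions for fractional transfer and extended Friedel's criterion. Density-functional work has since supplied realistic parameters for the observed structure [4], but we know of no treatment of these criteria beyond second order.

Two difficulties thus remain. The regime proposed in [1] has an almost vanishing dipolar frequency, and this is just where the expansion ceases to converge. Moreover, the stacking criterion compares only two lattices, at full transfer and without plasmons, although competing interactions can produce long periods [5]. It is known that mirror-image bodies attract to all orders [6], and that identical sequences of polarizabilities attract preferentially at second order [7]. Inequalities that compare all configurations at once are known as chessboard estimates [8], and a comparison of all stackings was recently achieved for the entropy of ice [9].

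In this Letter we remove both difficulties. A differential identity for the zero-point energy gives the exact condition for fractional transfer, eq. (6), which corrects those of [1]. An inequality of the chessboard type for the full dielectric determinant, eq. (15), then extends the stacking criterion to all orders, all fillings and all stackings.

We keep the orthorhombic geometry of [1], with chains along $\mathbf b$ and no interchain hopping. Acceptor and donor chains alternate along $\mathbf a$ and form layers with spacing $c$. Layer $j$ has $\sigma_j=1$, or $\sigma_j=-1$ if it is shifted by $\mathbf a/2$. The sheet lattice T has constant $\sigma_j$, and the lattice H of HMTTF-TCNQ has alternating $\sigma_j$. The lower bands contain $n\le1$ electrons per acceptor and $2-n$ per donor. Let $V$ be the Coulomb matrix in the space of one-electron transitions, and $P=-\Pi(i\omega)\ge0$ the matrix of polarization bubbles. With $\hbar=1$, the RPA correlation energy per pair is

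$$
E_c=\langle\!\langle\,\mathrm{tr}[\ln\varepsilon-(\varepsilon-1)]\,\rangle\!\rangle,\qquad \varepsilon=1+P^{1/2}VP^{1/2}.\tag{1}
$$

Here $\langle\!\langle\cdot\rangle\!\rangle=\int_0^\infty\frac{d\omega}{2\pi}\langle\cdot\rangle$, and $\langle\cdot\rangle$ is the Brillouin zone average. A lattice is called stable if $\varepsilon>0$.

We start with the charge transfer in either of the lattices T and H. As in the working formula of [1], we keep here one interband transition per molecule, so that $P=\mathrm{diag}(n\alpha_a,(2-n)\alpha_d)$ with $\alpha_{a(d)}=2E_{a(d)}/(\omega^2+E_{a(d)}^2)$. The $E_{a(d)}$ are molecular excitation energies. Thus $V$ has no on-site term and $\langle V_{aa}\rangle=\langle V_{dd}\rangle=0$. With $y=n(2-n)$, the determinant of $\varepsilon$ is

$$
Z=(1+n\alpha_aV_{aa})\,[1+(2-n)\alpha_dV_{dd}]-y\,\alpha_a\alpha_d|V_{ad}|^2
=\frac{(\omega^2+\omega_+^2)(\omega^2+\omega_-^2)}{(\omega^2+E_a^2)(\omega^2+E_d^2)},\tag{2}
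$$

where $\omega_\pm$ are the hybridized dipolar modes. Equation (1) becomes $\Phi(n)=\langle\!\langle\ln Z\rangle\!\rangle=\frac12\langle\omega_++\omega_--E_a-E_d\rangle$. Relative to the neutral crystal the energy is

$$
E(n)=E_In-E_Mn^2-G(n),\qquad G(n)=\Phi(0)-\Phi(n)+K\sin\frac{\pi n}{2}.\tag{3}
$$

Here $E_I$ is the ionization cost and $E_M$ the Madelung energy. We have added the band energy, for which $\pi K$ is the sum of the two bandwidths. Ref. [1] corresponds to $K=0$. The trivial case $G\equiv0$ is left aside.

Since $Z$ is quadratic in $n$, it obeys $(1-n)Z''+Z'=Z'(1)=\alpha_aV_{aa}-\alpha_dV_{dd}$. Applying the same operator to eq. (3), we get at every stable filling

$$
(1-n)E''+E'=E_I-2E_M+\delta-(1-n)\,\langle\!\langle(Z'/Z)^2\rangle\!\rangle-\frac{\pi K}{2}(\sin\theta-\theta\cos\theta),\tag{4}
$$

with $\theta=\pi(1-n)/2$ and $\delta=\langle\!\langle(\alpha_aV_{aa}-\alpha_dV_{dd})/Z\rangle\!\rangle$. The last two terms are never positive, and for $0<n<1$ their sum is negative. At a local minimum the left-hand side is non-negative. Any fractional minimum therefore requires

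$$
E_I>2E_M-\delta .\tag{5}
$$

The term $\delta$ vanishes in two cases:

(a) $V_{aa}=V_{dd}=0$, the limit of dominant donor-acceptor coupling advocated in [1];

(b) $E_a=E_d$ and $V_{aa}=V_{dd}$, with couplings of any stable strength.

In both cases $Z$ is linear in $y$, and $G$ is a smooth function of $y$. Since $(1-n)G''+G'=4(1-n)^3\,d^2G/dy^2$, eq. (4) shows that this function is strictly convex. As $G(0)=0$, the ratio $G/y$ increases with $n$.

This gives the phase diagram. *In cases (a) and (b), let the lattice be stable for $0\le n\le1$. Then all absolute minima of $E(n)$ are fractional if and only if*

$$
2E_M<E_I<E_*\equiv\sup_{0<n\le1}\left[E_Mn+\frac{G(n)}{n}\right],\tag{6}
$$

*and this interval is non-empty if and only if $G(1)>E_M$.*

Indeed, the left inequality is necessary by eq. (5). It also excludes $n=1$, because $G'(1)=0$ gives $E'(1)=E_I-2E_M>0$. The right inequality says that $E(n)<0$ for some $n$, which is exactly the condition for excluding $n=0$. Finally, $E_*>2E_M$ means that $G/y>E_M$ for some $n$, and $G/y$ is largest at $n=1$.

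To compare with [1], take case (a) with $K=0$. At second order $G=Cy$, with $C=\langle|V_{ad}|^2\rangle/(E_a+E_d)$, and eq. (6) reduces to $2E_M<E_I<2C$. The conditions stated in [1] are $2C>E_I$ and $C>E_M$. They are not sufficient, since they omit $E_I>2E_M$, a threshold which no higher order shifts. Beyond second order they are not necessary either. Strict convexity gives $G(1)>C$, so that a fractional phase also exists for $C<E_M<G(1)$. At a fractional absolute minimum $G\ge E_In-E_Mn^2>E_Iy/2$, and hence

$$
E_M<E_I/2<G(n)/y .\tag{7}
$$

Since $G/y\to C$ for $n\to0$, small transfers are forbidden in this new range. The crystal passes from the neutral to the fractional state by a jump.

Stability also limits the available cohesion, for arbitrary $V_{aa}$ and $V_{dd}$. Put $z^2=\omega_+^2+\omega_-^2$ and $E_0^2=E_a^2+E_d^2$. Then $\omega_++\omega_-\ge z$, and $\langle z^2\rangle=E_0^2$ by eq. (2). Let $|z-E_0|\le\eta E_0$ throughout the zone; in case (a) $\eta=0$. Averaging $(z-E_0)^2\le\eta^2E_0^2$ gives $\langle z\rangle\ge(1-\eta^2/2)E_0$. Also $\Phi(0)\le0$, by the concavity of the square root. Therefore

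$$
G(n)\le\frac12\left[E_a+E_d-\Big(1-\frac{\eta^2}{2}\Big)E_0\right]+K\sin\frac{\pi n}{2}.\tag{8}
$$

In case (a) the bound is approached when $\omega_-$ softens over the whole zone.

For TTF-TCNQ, ref. [1] uses $E_a\approx E_d\approx3$ eV and bandwidths of 0.5 eV. We read its estimates, a defect $E_I-E_M\approx2$ eV and a required $C$ of about 2 eV, as $E_I\approx4$ eV and $E_M\approx2$ eV. Binding at $n=0.59$ then needs $G\ge1.66$ eV. Equation (8) allows 1.13 eV for $\eta=0$, and 1.40 eV even for $\eta=1/2$. The discrepancy is already visible at second order. In case (a) stability means $4y|V_{ad}|^2<E_aE_d$, which limits $C$ to 0.45 eV. With these parameters, no softening of the two dipolar modes can cover the Madelung defect.

We now pass to the stacking, at a given $n$, and restore the complete dielectric matrix. Any finite number of bands is allowed, together with the intraband polarization and its coupling to the dipoles. We assume that the layers are thin, i.e. that the charge densities of each layer lie in its plane. This is so for the monopoles and the dipoles along $\mathbf b$ used in [1]. The interaction within a layer is arbitrary, and so may include the strong short-range coupling along $\mathbf a$.

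Consider any periodic sequence $\sigma_j$ on a ring of $L$ layers, where $L$ is an even multiple of the period and finally tends to infinity. A pair $\sigma_j\ne\sigma_{j+1}$ is called a fault, and the number of faults is $fL$.

Let $\mathbf k\ne0$ and $\mathbf g$ be the wave vector and the reciprocal vectors in the plane. We treat $\kappa=c|\mathbf k+\mathbf g|$ as a diagonal matrix in $\mathbf g$. The two-dimensional Fourier transform of the Coulomb potential gives the blocks

$$
\varepsilon_{jj}=\varepsilon_0,\qquad \varepsilon_{jl}=B_j^\dagger e^{-\kappa|j-l|}B_l\quad(j\ne l).\tag{9}
$$

For an unshifted layer $B_j=B$, with elements $[2\pi/(ab|\mathbf k+\mathbf g|)]^{1/2}\rho_\nu(\mathbf k+\mathbf g)P_\nu^{1/2}$, where $\rho_\nu$ is the form factor of transition $\nu$. For a shifted layer $B_j=UB$, where $U$ is diagonal with elements $e^{i\mathbf g\cdot\mathbf a/2}=\pm1$. In the sheet lattice, a wave with phase $p$ per layer has

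$$
\varepsilon_T(p)=\varepsilon_0+B^\dagger\left[\frac{\sinh\kappa}{\cosh\kappa-\cos p}-1\right]B.\tag{10}
$$

We assume that this lattice is stable, i.e. that $\varepsilon_T(\pi)>0$. Its modes may be arbitrarily soft.

Introduce $N=\varepsilon_T(\pi/2)>0$, $r=1/(2\cosh\kappa)$, $\Gamma_j=(r\tanh\kappa)^{1/2}B_j$, and the matrix $S_{jl}$ equal to 1 for adjacent layers and 0 otherwise. The fraction in eq. (10) equals $\tanh\kappa/(1-2r\cos p)$, and $2\cos p$ is the eigenvalue of $S$. For every stacking, therefore,

$$
\varepsilon=N+\Gamma^\dagger S(1-rS)^{-1}\Gamma ,\tag{11}
$$

where $N$ and $\Gamma$ are diagonal in the layer index. All sums over $\mathbf g$ in this form converge exponentially, even for point multipoles. Since $S\ge-2$, we have $\varepsilon\ge\varepsilon_T(\pi)$, so that every stacking is stable. The identity $\det(1+XY)=\det(1+YX)$ now gives

$$
\det\varepsilon=(\det N)^L\,\frac{\det(1-S\mathcal R)}{\det(1-rS)},\qquad R_j=r-\Gamma_jN^{-1}\Gamma_j^\dagger ,\tag{12}
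$$

where $\mathcal R$ is block diagonal with blocks $R_j$. These Hermitian, trace-class matrices take two values, $R_+=R$ and $R_-=URU$. Neither the other factors in eq. (12) nor $\mathrm{tr}(\varepsilon-1)$ depend on the stacking.

Clearly $R\le r<1/2$. The inequality $R>-1/2$ is equivalent to $N>\Gamma^\dagger(r+\frac12)^{-1}\Gamma$, which is just $\varepsilon_T(\pi)>0$. Hence $\|S\mathcal R\|<1$, and the expansion

$$
\ln\det(1-S\mathcal R)=-\sum_{m\ge1}\frac1{2m}\sum_{j_1,\dots,j_{2m}}\mathrm{Tr}\,R_{j_1}\cdots R_{j_{2m}}\tag{13}
$$

converges in the whole stable region. The inner sum runs over closed walks between adjacent layers. Walks that wind around the ring drop out as $L\to\infty$.

Write $R_j=|R_j|^{1/2}s_j|R_j|^{1/2}$ with $\|s_j\|\le1$, and attach to each step of a walk the factor $s_{j_i}|R_{j_i}|^{1/2}|R_{j_{i+1}}|^{1/2}$. We use Hölder's inequality [10], $|\mathrm{Tr}\,A_1\cdots A_{2m}|\le\prod_i\|A_i\|_{2m}$ with $\|A\|_{2m}^{2m}=\mathrm{Tr}(A^\dagger A)^m$. Followed by the inequality between the geometric and arithmetic means, it gives

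$$
|\mathrm{Tr}\,R_{j_1}\cdots R_{j_{2m}}|\le\frac1{2m}\sum_{i=1}^{2m}\mathrm{Tr}\big(|R_{j_i}||R_{j_{i+1}}|\big)^m .\tag{14}
$$

A step across a fault contributes $b_m=\mathrm{Tr}(|R_+||R_-|)^m$. Any other step contributes $a_m=\mathrm{Tr}R^{2m}$. There are $\binom{2m}{m}$ closed walks from a given layer. When a walk is translated around the ring, each of its steps crosses each pair of adjacent layers once. The modulus of the inner sum in eq. (13) is thus at most $L\binom{2m}{m}[(1-f)a_m+fb_m]$. For the lattice T the sum equals $L\binom{2m}{m}a_m$. We conclude that *for every stacking*

$$
E_c(\sigma)-E_c(T)\ge f\Delta',\qquad
\Delta'=\langle\!\langle\,\mathrm{Tr}\,\psi(R^2)-\mathrm{Tr}\,\psi(|R_+||R_-|)\,\rangle\!\rangle ,\tag{15}
$$

where the zone average is now over $\mathbf k$, and

$$
\psi(t)=\sum_{m\ge1}\binom{2m}{m}\frac{t^m}{2m}=-\ln\frac{1+\sqrt{1-4t}}{2}.
$$

For the lattice H the series (13) can be summed exactly, with the result

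$$
\Delta\equiv E_c(H)-E_c(T)=\langle\!\langle\,\mathrm{Tr}\,\psi(R^2)-\mathrm{Tr}\,\psi(R_+R_-)\,\rangle\!\rangle\ge\Delta'.\tag{16}
$$

The integrands stay bounded at the soft-mode threshold, since $\psi(1/4)=\ln2$. They decay at least as $\omega^{-2}$, as does $\varepsilon-1$.

Hölder's inequality also gives $\||R_+|^{1/2}|R_-|^{1/2}\|_{2m}\le\||R|^{1/2}\|_{4m}^2$, i.e. $b_m\le a_m$. Every term of $\Delta'$ is therefore non-negative, and the first term alone yields

$$
\Delta'\ge\tfrac12\,\langle\!\langle\,\mathrm{Tr}\,(|R_+|-|R_-|)^2\,\rangle\!\rangle\ge0 .\tag{17}
$$

So the sheets always minimize the correlation energy. Equation (17) is the screened counterpart of the square in Friedel's argument. The molecular factor in the criterion of [1] can indeed be written as $\pi^{-1}\int_0^\infty(\mu_a^2\alpha_a-\mu_d^2\alpha_d)^2d\omega$, where $\mu_{a(d)}$ are the transition dipoles.

If $R\ge0$, then $\Delta'=\Delta$. The bound (15) is then attained by both T and H, and its constant is optimal. By eq. (12), $R\ge0$ is equivalent to $N\ge B^\dagger\tanh\kappa\,B$, i.e. to

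$$
\varepsilon_0-B^\dagger B\ge0 .\tag{18}
$$

The matrix $B^\dagger B$ describes the Coulomb interaction within a layer. Condition (18) thus holds automatically when all elements of $V$ are Coulomb integrals of planar densities, for then its left-hand side is 1. It survives the addition of a short-range intralayer term $V_{sr}$ as long as $1+P^{1/2}V_{sr}P^{1/2}\ge0$.

For strict point multipoles, whose self-energy is infinite, eq. (18) fails but eq. (15) remains valid. The difference $\Delta-\Delta'$ is then controlled by the negative part $Q=(|R|-R)/2$. Replacing the factors of $b_m$ one at a time bounds its integrand by $2\,\mathrm{Tr}Q\,[(1-4\|R\|^2)^{-1/2}-1]/\|R\|$.

It remains to add the Madelung energy. By the mirror symmetry $\mathbf b\to-\mathbf b$, the static charges do not polarize the dipoles along the chains. The part of their energy that depends on the stacking is

$$
E_{\rm Mad}(\sigma)=\frac1{2L}\sum_{\mathbf g\ \rm odd}J_{\mathbf g}\sum_{j,l}\sigma_j\sigma_l\,e^{-\kappa_g|j-l|},\qquad J_{\mathbf g}=\frac{2\pi|\rho_{\mathbf g}|^2}{ab|\mathbf g|},\tag{19}
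$$

up to a constant from the terms $j=l$. Odd $\mathbf g$ are those with $U=-1$, and for them $\kappa_g=c|\mathbf g|\ge2\pi c/a$. The static form factor is $|\rho_{\mathbf g}|=2ne$ for point charges. The faults cut the crystal into slabs of $h_1,\dots,h_{fL}$ layers, and

$$
E_{\rm Mad}(\sigma)-E_{\rm Mad}(T)\ge-\frac1L\sum_iw(h_i),\qquad
w(h)=\sum_{\mathbf g\ \rm odd}J_{\mathbf g}\frac{\tanh(h\kappa_g/2)}{2\sinh^2(\kappa_g/2)},\tag{20}
$$

with equality when all slabs are equally thick.

This is the estimate of Giuliani, Lebowitz and Lieb [5], for which we give a short proof. For a single $\kappa=\kappa_g$, the kernel in eq. (19) is $2\sinh\kappa$ times the inverse of the form $\sum_j[(\phi_j-\phi_{j+1})^2+4\sinh^2(\kappa/2)\phi_j^2]$. At each fault replace $(\phi_j-\phi_{j+1})^2$ by the larger quantity $2\phi_j^2+2\phi_{j+1}^2$. This lowers the inverse and decouples the slabs. In a slab $1\le j\le h$ the response to a unit source is

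$$
\phi_j=\frac1{4\sinh^2(\kappa/2)}\left[1-\frac{\cosh\kappa\big(j-\frac{h+1}2\big)}{\cosh(h\kappa/2)\cosh(\kappa/2)}\right].
$$

Then $2\sinh\kappa\sum_j\phi_j=h\coth(\kappa/2)-\tanh(h\kappa/2)/\sinh^2(\kappa/2)$. The first term reproduces the lattice T, and the second gives eq. (20). For equal slabs $\phi$ is antisymmetric about each fault, so that the replacement changes nothing.

Adding eqs. (15) and (20), we obtain for the total energy

$$
E(\sigma)-E(T)\ge\frac1L\sum_i\,[\Delta'-w(h_i)] .\tag{21}
$$

The function $w$ is increasing and concave, and $\Delta_M=w(1)$ is the Madelung advantage of H over T. Three conclusions follow.

(i) *If $\Delta'\ge w(\infty)$, the sheet lattice has lower energy than every other stacking.* Each fault costs at least $\Delta'-w(\infty)$ per area $ab$.

(ii) *If $\Delta<\Delta_M$, the sheet lattice is not the ground state,* since $E(H)-E(T)=\Delta-\Delta_M$.

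(iii) *If eq. (18) holds and $\Delta<2w(1)-w(2)$, the lattice H has lower energy than every other stacking.* To see this, use $\sum_ih_i=L$ and the concavity bound $w(h)\le w(1)+(h-1)[w(2)-w(1)]$ in eq. (21). They give $E(\sigma)-E(H)\ge(1-f)[2w(1)-w(2)-\Delta]$. The same inequality holds for T, since $w(2)\ge w(1)$.

The thresholds in (i) and (iii) are the best that eq. (15) permits. If the correlation energy were exactly $f\Delta$, thick slabs would beat T just below the first threshold, and double layers would beat H just above the second.

Both thresholds are close to $\Delta_M$. Put $x=e^{-2\pi c/a}$. Comparing the sums $w(1)$, $w(2)$ and $w(\infty)$ term by term, we find that under condition (18) the ground state is

$$
\text{T}\quad\text{for}\quad\frac{\Delta}{\Delta_M}>\frac{1+x}{1-x},\qquad\qquad
\text{H}\quad\text{for}\quad\frac{\Delta}{\Delta_M}<\frac{(1-x)^2}{1+x^2}.\tag{22}
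$$

The lattice parameters of TTF-TCNQ [11] give $a=12.3$ Å and, with two layers per monoclinic period, an interlayer distance of 8.9 Å. Then $x\approx0.010$, and a third stacking can be the ground state only for $0.98\lesssim\Delta/\Delta_M\lesssim1.02$. Inside this window the ground state is left undetermined. The simple competition of two lattices assumed in [1,3] is thus justified outside a narrow range, provided that their second-order energy is replaced by eq. (16).

In summary, we have replaced the second-order criteria for the crystal stability of organic chain compounds by results valid to all orders of the RPA. The explanation of the charged sheets is confirmed and strengthened: they minimize the correlation energy among all stackings, with plasmons included and however soft the modes are. The explanation of the charge transfer has to be revised. Its exact condition is eq. (6), and by eq. (8) one interband transition per molecule does not bind TTF-TCNQ with the parameters of [1]. The missing energy must be sought in contributions absent from eq. (3), such as higher molecular transitions, static polarization or intraband correlations. Our stacking results assume thin layers, with the alternation along $\mathbf a$ given. Their extension to thick layers, and the evaluation of $\Delta$ for actual compounds, remain open.

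\*\*\*
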